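# Minimum equals gcd in abelian fibrations: a proof on a single fibre

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an abelian fibration from a manifold to a curve, the least multiplicity of a fibre component equals the greatest common divisor of the multiplicities. We prove this using the group law of only one smooth fibre. The same argument gives local meromorphic sections over a base of any dimension. For non-projective Kähler fibrations, a short rigidity argument replaces the meromorphic extension of the group law. Two examples show that the hypotheses are needed.

## 1. Statement and previous work

A *torus fibration* is a proper surjective holomorphic map $f:M\to B$ of reduced irreducible complex spaces, with $B$ normal, which over a dense Zariski-open set $B^0\subset B$ is a submersion of manifolds whose fibres $M_b$ are complex tori of dimension $g\ge1$.

Everything below is local at a point $o\in B$, and we freely shrink $B$ to a connected neighbourhood of $o$. After such shrinking, we call $f$

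* *projective* if $M$ embeds over $B$ as a closed analytic subset of $B\times\mathbb P^N$;
* *Kähler* if $M$ is a closed analytic subset of a Kähler manifold.

The second condition holds for every Kähler morphism with $M$ smooth: add to the relative Kähler form a large multiple of a Kähler form pulled back from the base.

When all fibres have dimension $g$, write the fibre over $o$ as a cycle $\sum m_iF_i$. If $f$ is flat, for instance if $B$ is a curve, the $m_i$ are the scheme-theoretic multiplicities. The general definition is recalled in §3.

**Theorem.** *Let $f:M\to B$ be a projective or Kähler torus fibration with equidimensional fibres. Let $\sum m_iF_i$ be its fibre over $o$, and let $d=\gcd(m_i)$.*

*(a) If $d=1$, then $f$ has a meromorphic section near $o$. If $B$ is a curve, this section is holomorphic.*

*(b) If $M$ is smooth and $B$ is a curve, then $\min m_i=d$.*

Part (b) is the title result of Campana, Kamenova and Verbitsky [CKV]. Part (a) contains their Theorems 1.1 and 1.2.

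### Previous proofs

For elliptic surfaces, (b) follows from Kodaira's classification [Ko]. The projective case over a disc is due to Lu; see [KLV, Proposition 4.1]. That proof passes to an algebraic family and adds multisections fibrewise with Bézout coefficients.

There is also a classical arithmetic route to the projective case. The generic fibre is a torsor under its Albanese variety. Its index is read off from the special fibre [GLL], and the order of its Galois cohomology class divides the index [LT]. So a torsor of index one is trivial.

The proofs in [CKV] form the Bézout sum over $B^0$ and then extend it across the singular fibres. Over a disc, they assert that the sum is Lipschitz by construction. Example 1 below shows that this step needs a further argument. In the Kähler case, they construct the relative translation group $\operatorname{Aut}^0(M^0/B^0)$ of the smooth part, compactify it in a cycle space, and extend addition and subtraction meromorphically.

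### What is new

The theorem and the Bézout sum are known. What is simplified here is the passage from that sum to a section.

1. **Projective case (§2).** We take the sum on a single fibre, and its coordinates give a formula for the section. We use no family of group laws and no growth estimate. We also use no algebraization, Albanese torsor, Galois cohomology, Néron model or cycle space. The deepest input is Chow's theorem with parameters, and the dimension of the base plays no role. The fibre is chosen by Weil's classical device of a generic point.

2. **Non-projective case (§4).** We need neither the relative translation group, nor its compactification, nor a meromorphic group law. The maximum principle and a dimension count replace them. This case still uses the general existence and compactness theorem for cycle spaces, as [CKV] does.

3. **Limits of the statement (§5).** The extension of (b) to all fibres over a higher-dimensional base, stated in [CKV, Corollaries 1.3 and 3.2], is false. Also, [CKV, Theorem 2.1 and Corollary 2.2] need the projective or Kähler hypothesis, which appears in that paper's introduction but is not repeated in those statements.

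Sections 2 and 3 alone give the complete proof for abelian fibrations.

## 2. One fibre suffices

Let $X$ be a complex torus. If $c_j$ are integers with $\sum c_j=1$, the *affine combination* $\sum c_jp_j$ of points $p_j\in X$ does not depend on the choice of origin. By Liouville's theorem, a holomorphic map between tori is a homomorphism followed by a translation. It therefore preserves affine combinations.

A *multisection of degree $n$* is a closed analytic subset of $M$ that is finite over $B$ and is an unramified $n$-sheeted covering over a dense Zariski-open set. A *meromorphic section* is a holomorphic section over a dense Zariski-open set whose image has analytic closure in $M$.

**Proposition.** *Let $f$ be a projective or Kähler torus fibration with multisections $Z_1,\dots,Z_k$ whose degrees $n_i$ have gcd $1$. Then $f$ has a meromorphic section near $o$.*

Choose integers $a_i$ with $\sum a_in_i=1$. Shrink $B^0$ so that each $Z_i$ is an unramified covering over it. For $b\in B^0$ we have the affine combination

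$$
s(b)=\sum_i a_i\sum_{p\in Z_i\cap M_b}p\ \in M_b. \tag{1}
$$

In this section we use (1) for just one value of $b$. Field automorphisms of $\mathbb C$ act on $\mathbb P^N$ coordinatewise.

**Lemma.** *If a field automorphism $\sigma$ of $\mathbb C$ maps a complex torus $X\subset\mathbb P^N$ onto itself, then $\sigma$ preserves affine combinations on $X$.*

*Proof.* Choose an origin. By Chow's theorem, addition and inversion on $X$ are given locally by polynomial formulas. Applying $\sigma$ to their coefficients gives formulas for the transported group law

$$x\oplus y=\sigma(\sigma^{-1}x+\sigma^{-1}y)$$

and for its inversion. So $(X,\oplus)$ is also a complex torus. The identity map $(X,+)\to(X,\oplus)$ is holomorphic, so the two laws have the same affine combinations. Since $\sigma:(X,+)\to(X,\oplus)$ is a group isomorphism, it preserves them. ∎

*Proof of the Proposition for projective $f$.* Chow's theorem with parameters [Fi, §4.3] says that a closed analytic subset of $B\times\mathbb P^N$ is, after shrinking $B$, the zero set of finitely many homogeneous polynomials with coefficients in $\mathcal O(B)$. Choose such equations for $M$ and for each $Z_i$. Let $R\subset\mathcal O(B)$ be the countable ring generated by $1$ and their coefficients.

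Each nonzero element of $R$ has a nowhere dense zero set. By Baire's theorem there is a point $b\in B^0$ such that

$$
h\in R,\quad h(b)=0\quad\Longrightarrow\quad h=0. \tag{2}
$$

Let $K\subset\mathbb C$ be the fraction field of $\{h(b):h\in R\}$.

Every $\sigma\in\operatorname{Aut}(\mathbb C/K)$ preserves $M_b$ and permutes each set $Z_i\cap M_b$, because their equations have coefficients in $K$. By the Lemma, $\sigma$ fixes $s(b)$. The fixed field of $\operatorname{Aut}(\mathbb C/K)$ is $K$, so $s(b)\in\mathbb P^N(K)$. Clearing denominators, write

$$s(b)=[h_0(b):\dots:h_N(b)],\qquad h_j\in R.$$

If $G$ is one of the equations of $M$, then $G(h_0,\dots,h_N)$ lies in $R$ and vanishes at $b$. By (2), it vanishes identically. Hence $[h_0:\dots:h_N]$ is a meromorphic section of $f$. ∎

## 3. The Proposition implies the Theorem

**Part (a).** Choose a point of $F_i$ at which the reduced fibre is smooth. Near it, choose functions $z=(z_1,\dots,z_g)$ on $M$ that restrict to coordinates on $F_i$. The point is isolated in its fibre under $(f,z)$. So, after shrinking $B$, it has a neighbourhood $U$ for which

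$$(f,z):U\to B\times D$$

is a finite branched covering, where $D\subset\mathbb C^g$ is a polydisc. By definition, $m_i$ is the degree of this covering.

Choose $c\in D$ such that $B\times\{c\}$ is not contained in the branch locus. Then $U\cap\{z=c\}$ is a multisection of degree $m_i$. If $d=1$, the Proposition gives a meromorphic section.

If $B$ is a curve, the closure of this section is an irreducible curve, finite of degree one over the smooth curve $B$. It maps isomorphically onto $B$, so the section is holomorphic. ∎

**Part (b).** Take $B$ to be a small disc centred at $o=0$. At a general point of $F_i$ there are coordinates on $M$ in which $f=z_0^{m_i}$. The $z_0$-axis is an embedded disc $\gamma_i$ with $f(\gamma_i(w))=w^{m_i}$.

Let $B'=\{u:u^d\in B\}$. The torus fibration

$$M'=\{(u,x)\in B'\times M:f(x)=u^d\}\longrightarrow B'$$

is again projective or Kähler. It may be singular, which the Proposition allows. The discs $w\mapsto(w^{m_i/d},\gamma_i(w))$ are multisections of degrees $m_i/d$, and these degrees have gcd $1$.

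So $M'\to B'$ has a meromorphic section near $0$, which is holomorphic as in (a). This is a holomorphic arc $\gamma$ in $M$ with $f(\gamma(u))=u^d$.

Since $M$ is smooth, near $\gamma(0)$ we can write $f$ as a unit times $\prod\varphi_i^{m_i}$, where $\varphi_i$ is a local equation of $F_i$. Taking orders of vanishing along $\gamma$ gives

$$d=\sum_i m_i\operatorname{ord}_0(\varphi_i\circ\gamma).$$

The orders are nonnegative integers, not all zero. Thus $m_i\le d$ for some $i$. Since $d$ divides every $m_i$, we get $\min m_i=d$. ∎

## 4. The Proposition in the Kähler case

We use the following general theorem of Barlet [Ba], with the compactness statement due to Fujiki [Fu] and Lieberman [Li], building on Bishop.

> **Cycle spaces.** Let $Y\to B$ be proper, with $Y$ a closed analytic subset of a Kähler manifold. Fix $q\ge1$ and $v>0$. The pairs $(b,C)$, where $C$ is an effective $q$-cycle of volume $v$ in $Y_b$, form a complex space $\mathcal C$ that is proper over $B$. The incidence set $\{(b,C,y):y\in|C|\}$ is closed and analytic in $\mathcal C\times Y$.

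We also use Remmert's theorem: the image of an analytic set under a proper holomorphic map is analytic, of no larger dimension.

*Proof of the Proposition for Kähler $f$.* A smooth family of tori is locally of the form $\mathbb C^g/\Lambda_b$, with a holomorphically varying lattice. So (1) defines a holomorphic section $s$ over $B^0$.

It suffices to find a closed analytic set $S\subset M$ with $s(B^0)\subset S$ and $\dim S\le\dim B$. Indeed, $s(B^0)$ is then an irreducible component of $S\cap f^{-1}(B^0)$, so its closure is an irreducible component of $S$.

Put $Z=\bigcup Z_i$ and $r=\sum n_i$. Write (1) as $s(b)=\sum_{j=1}^r c_jp_j$, where $p_j\in Z\cap M_b$ and the list $(c_j)$ repeats each $a_i$ exactly $n_i$ times. Let $Y\subset M^{r+1}$ be the fibre product of $r+1$ copies of $M$ over $B$. For $b\in B^0$, choose an origin in $M_b$ and set

$$\lambda:Y_b\to M_b,\qquad \lambda(y_0,\dots,y_r)=y_0-\sum_{j=1}^r c_jy_j,\qquad \Gamma_b=\lambda^{-1}(0).$$

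The fibres of $\lambda$ are the translates of the $rg$-dimensional torus $\Gamma_b$. Since $\sum c_j=1$, this torus contains the diagonal and is independent of the origin. The Kähler form is closed and $B^0$ is connected, so all these translates, for all $b\in B^0$, have the same volume $v$.

Take the cycle space $\mathcal C$ for this $v$ and $q=rg$. Define

$$W=\{(b,C,y)\in\mathcal C\times Y:\ y\in|C|,\ \ (y_0,\dots,y_0)\in|C|,\ \ y_1,\dots,y_r\in Z\}.$$

This is an analytic set, proper over $B$.

*Claim: for $b\in B^0$, the point $w=(b,\Gamma_b,(s(b),p_1,\dots,p_r))$ is isolated in the fibre $W_b$.*

Let $(b,C,y)\in W_b$ be close to $w$. Since the incidence set is closed and $Y_b$ is compact, $|C|$ lies in a small neighbourhood of $\Gamma_b$. So $\lambda$ maps $|C|$ into a coordinate ball. By the maximum principle, $\lambda$ is constant on each irreducible component of $C$. By dimension, each component is a whole fibre of $\lambda$.

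As $C$ has volume $v$, it is a single fibre with multiplicity one. It meets the diagonal, so $C=\Gamma_b$. Since $Z\cap M_b$ is finite, $y_j=p_j$ for $j\ge1$, and then $y_0=s(b)$. This proves the claim.

The claim gives $\dim_wW\le\dim B$. Let $W'$ be the union of the irreducible components of $W$ of dimension at most $\dim B$. It contains all the points $w$ above. The projection $y_0:W'\to M$ is proper, so by Remmert's theorem its image is the required set $S$. ∎

## 5. The hypotheses are needed

This section is not used in the proof.

Smoothness of $M$ is needed in (b). Contracting the three reduced components of an elliptic fibre of type $\mathrm{IV}^*$ leaves multiplicities $2,2,2,3$; see [Ki, §2.3]. We now treat the other hypotheses.

**Example 1: without the projective or Kähler hypothesis, (a) and (b) fail over a disc.** The need for such a hypothesis in (a) is noted in [CKV, Remark 3.3], with a reference to Persson. Here is an explicit example, in the spirit of Kodaira's logarithmic transformations.

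Let $E$ be an elliptic curve and $\Delta$ a disc with coordinate $t$. Let $T$ be the blow-up of $E\times\Delta$ at a point over $0$. Its central fibre is $C_1+C_2$, with $C_1$ and $C_2$ smooth and transverse.

Let $L\to T$ be the bundle of nonzero vectors in $\mathcal O(-C_1)$. The canonical section of $\mathcal O(C_1)$ is a function $x$ on $L$, of weight $1$ under scaling. The function $y=t/x$ is holomorphic of weight $-1$. The divisors of $x$ and $y$ are the preimages of $C_1$ and $C_2$. By transversality,

$$P=\{(\ell,\xi,\eta)\in L\times\mathbb C^2:\ \xi^2=x(\ell),\ \eta^3=y(\ell)\}$$

is smooth, and $\xi$ and $\eta$ define smooth transverse divisors on it.

The map $(\ell,\xi,\eta)\mapsto(64\ell,\,8\xi,\,\eta/4)$ generates a free, properly discontinuous action of $\mathbb Z$ on $P$. The quotient manifold $M$ is finite over the elliptic bundle $L/64^{\mathbb Z}\to T$. Hence $f=t=\xi^2\eta^3:M\to\Delta$ is proper.

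For $t\ne0$, the coordinate $\xi\eta$ identifies $P_t$ with $E\times\mathbb C^*$. So $M_t=E\times(\mathbb C^*/2^{\mathbb Z})$ is an abelian surface. The central fibre is $2\{\xi=0\}+3\{\eta=0\}$. Its gcd is $1$ and its minimum is $2$. By the order computation in §3, there is no local section.

**Example 2: (b) fails over a higher-dimensional base, even for a flat projective map of manifolds.** We use the classical model of genus one curves of degree five.

Let $G=\operatorname{Gr}(2,5)\subset\mathbb P^9$. Let $B$ be the Zariski-open set of those $5$-tuples of linear forms whose common zero set in $G$ has dimension one. Let $M\subset B\times G$ be the universal zero set.

The space $M$ is open in a vector bundle over $G$, so it is smooth. The projective map $M\to B$ is equidimensional between manifolds, hence flat. Since $K_G=\mathcal O(-5)$, Bertini's theorem and adjunction show that its general fibre is a smooth connected curve of genus one.

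In Plücker coordinates, consider the five linear equations

$$p_{13}=p_{25}=p_{45}=0,\qquad p_{15}=p_{34},\qquad p_{24}=p_{35}.$$

Put $e=p_{12}$, $x=p_{23}$, $y=p_{14}$, $u=p_{15}$ and $v=p_{24}$. The five Plücker relations $p_{ij}p_{kl}-p_{ik}p_{jl}+p_{il}p_{jk}=0$ become

$$eu+xy=0,\qquad ev+xu=0,\qquad uv=0,\qquad u^2=yv,\qquad v^2=0.$$

Their zero set is the pair of lines $u=v=xy=0$, so our five linear forms give a point of $B$. Both lines meet the chart $e=1$. There $u=-xy$ and $v=x^2y$, and the remaining equations generate the ideal $(x^3y^2)$.

This fibre is therefore $3F_1+2F_2$. Its multiplicities are coprime and neither equals $1$, contrary to [CKV, Corollary 3.2]. A meromorphic section exists by (a), but over a base of higher dimension it does not force a reduced component.
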